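# Inside four-dimensional black holes in generalized quasi-topological gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the interior of the asymptotically flat black holes of four-dimensional Einsteinian cubic gravity and of its generalized quasi-topological extensions, with finitely or infinitely many higher-curvature terms. For non-negative couplings we prove that no black hole has an inner horizon or a regular core. Under a divergence condition on the tower, which holds for every polynomial theory, black holes exist for all masses and their metric function is analytic down to $r=0$. There it is finite and negative, and the Kretschmann scalar diverges as $r^{-4}$. We then allow all couplings after the first one to have arbitrary signs, and prove that every sufficiently massive black hole on the Schwarzschild branch still has no inner horizon and no regular core. Hence the mechanism by which infinite towers resolve singularities in $D\geq5$ does not carry over to these theories. The proofs rest on two Lyapunov functions and are non-perturbative in the couplings.

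## I. Introduction and summary of results

In [1,2] it was shown that Einsteinian cubic gravity (ECG) [3] admits four-dimensional black holes of the form

$$ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_{(2)}^2 . \tag{1}$$

ECG is the first member of the family of generalized quasi-topological gravities (GQTGs) [4,5]. In four dimensions such densities $\mathcal R_{(n)}$ exist at every order $n\geq3$ [6], and there is exactly one inequivalent density per order [7]. Setting $G=1$, the field equations of $\mathcal L=\frac1{16\pi}\big[R+\sum_{n\geq3}\lambda_n\mathcal R_{(n)}\big]$ reduce on (1) to [5,6]

$$2M-(1-f)r=-\sum_{n\geq3}\lambda_n\Big(\frac{f'}{r}\Big)^{n-3}\Big[\frac{f'^3}{n}+\frac{(n-3)f+2}{(n-1)r}f'^2-\frac{2f(f-1)f'}{r^2}-\frac{ff''}{r}\big(rf'-2(f-1)\big)\Big], \tag{2}$$

where $M$ is the mass. The ECG equation of [1] has $\lambda_3=12\lambda$ and $\lambda_{n>3}=0$.

The thermodynamics of these black holes is known exactly, but their interior has been explored through numerical integration and local expansions [1,5]. In this way it was observed in [1] that $f(0)$ is finite and negative, and the question was raised of whether terms of higher order could remove the singularity altogether.

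An infinite tower of quasi-topological terms does achieve this in $D\geq5$ [8]. So do four-dimensional theories with non-polynomial densities [9,10]. In those cases the equation for $f$ is algebraic. For the differential equation (2), singularity resolution by an infinite tower was recently listed as an open problem [11]. The incompleteness theorem of [12] addresses a different question, namely collapse of matter in quasi-topological theories whose vacuum black holes are regular.

Here we show that the answer is negative. The couplings enter (2) through a single function,

$$g(x)=\sum_{n\geq3}2^{n-1}\lambda_n\,x^{n-3},\qquad x=\frac{f'}{2r}. \tag{3}$$

Throughout the paper we assume that this series has a non-zero radius of convergence and that *the first non-vanishing coupling is positive*. The latter is the condition identified in [5] for asymptotic flatness.

We continue $g$ analytically along the real axis to a maximal open interval $I\ni0$, with upper endpoint $x_R\leq\infty$. Solutions are required to have $x\in I$. We call $x_g$ the first positive zero of $g$, and set $x_g=x_R$ if there is none.

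By a *black hole* of mass $M>0$ we mean a $C^2$ solution of (2) on $[r_h,\infty)$, with $r_h>0$, such that

- $f(r_h)=0$, $f>0$ for $r>r_h$, $f'>0$ for large $r$, and $f\to1$ as $r\to\infty$;
- $x<x_g$ on $[r_h,\infty)$.

The second condition is empty if all $\lambda_n\geq0$. In general it selects the Schwarzschild branch, whose exterior does not reach the value $x_g$ at which (2) degenerates. Our results are the following.

**Theorem 1.** *Let $\lambda_n\geq0$ for all $n$. Every black hole continues analytically and uniquely through its horizon. Along the continuation $x$ is positive and strictly increases as $r$ decreases, so there is no inner horizon.*

*Suppose also that $\int_0^{x_R}g\,dx=\infty$, as is the case for any finite number of couplings. Then black holes exist for every $M>0$, and for each of them $f$ is analytic on $[0,\infty)$, with*

$$f=-F_0+x_0r^2-\frac{4M\,r^3}{3g(x_0)F_0(1+F_0)}+\mathcal O(r^4),\qquad R_{abcd}R^{abcd}=\frac{4(1+F_0)^2}{r^4}+\mathcal O(r^{-2}). \tag{4}$$

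*Here $0<x_0<x_R$ and $F_0>\kappa_gr_h>0$, where $\kappa_g$ is the surface gravity.*

*If the integral converges, black holes exist above some mass $M_{\min}\geq0$. Each of them either satisfies (4) or reaches the boundary $x=x_R$ of the domain of the theory while $f<0$.*

**Theorem 2.** *Let the couplings after the first non-vanishing one be arbitrary. There is a mass $M_0$, depending only on the theory, such that black holes exist for all $M>M_0$, and every $C^2$ continuation of any of them to $r<r_h$ satisfies*

$$f'>0,\qquad f<0,\qquad R_{abcd}R^{abcd}>4/r^4 . \tag{5}$$

*In particular, there is no inner horizon and no regular core.*

Since $r$ is an affine parameter along radial null geodesics, all these solutions are geodesically incomplete.

The paper is organized as follows. In section II we rewrite (2) as a dynamical system. In section III we derive the horizon data imposed by asymptotic flatness. Theorems 1 and 2 are proven in sections IV and V, and we discuss their scope in section VI. Existence of the exterior solution, which is needed only to ensure that the theorems are not empty, is established in the appendix.

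## II. Spherically symmetric solutions at all orders

Let us define

$$\psi=\frac{1-f}{r^2},\qquad w=x+\psi,\qquad y=\int_0^xg(s)\,ds,\qquad G_j=2\int_0^xs^jg(s)\,ds\quad(j=1,2),$$

and

$$H(x)=x-xG_1+G_2,\qquad\text{so that}\qquad H'=1-G_1,\quad H''=-2xg,\quad H-xH'=G_2 . \tag{6}$$

Primes on $H$ and $g$ denote $d/dx$. We use $\tau=\ln(r_h/r)$ as evolution parameter, so a dot means $-r\,d/dr$ and points inwards. By definition,

$$\dot f=-2r^2x,\qquad\dot\psi=2w . \tag{7}$$

The square bracket in (2) equals $8r^3x^3/n+8r^3x^2\psi/(n-1)-4fr^2w\,dx/dr$. Summing over $n$ and introducing $P=wg\dot x$, we find that (2) becomes

$$rfP=r^3(wH'-H)-2M=r^3(\psi H'-G_2)-2M . \tag{8}$$

Let $\mathcal E=rfP-r^3(wH'-H)+2M$. Using (6) and (7) we obtain

$$\dot{\mathcal E}+\mathcal E=rf\dot P-2(r^3H-M). \tag{9}$$

For a $C^2$ solution, (8) shows that $P$ is differentiable wherever $f\neq0$. There it satisfies

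$$rf\dot P=2M(\xi-1),\qquad\xi\equiv\frac{r^3H}{M}. \tag{10}$$

Now define $k=r^3H'\dot x/M=r^3H'P/(Mwg)$. Wherever $f\neq0$ and $x,w,g,H'>0$, we have

$$\dot\xi=k-3\xi,\qquad\dot k=2\Omega(1-\xi)-\gamma k, \tag{11}$$

where

$$\Omega=-\frac{r^2H'}{wgf},\qquad\gamma=-\frac{d}{d\tau}\ln\frac{r^3H'}{wg}=5+\dot x\Big(\frac1w+\frac{g'}{g}+\frac{2xg}{H'}\Big). \tag{12}$$

Outside the horizon $\Omega<0$ and (11) has a saddle structure. Inside, $\Omega>0$ and (11) describes a driven oscillator. The issue is whether its oscillations can make $x$ negative, as an inner horizon would require.

Note that $\gamma\geq5$ whenever $\dot x\geq0$ and

$$g+wg'\geq0 . \tag{C}$$

For non-negative couplings, (C) holds for all $x,w>0$. In general, $g=c\,x^m(1+\mathcal O(x))$ with $c>0$ and $m\geq0$. Hence there is a constant $w_c>0$ such that

$$0<x<w\leq w_c\quad\Longrightarrow\quad g>0,\quad H'\geq\tfrac12,\quad\text{and (C) holds}. \tag{13}$$

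## III. Asymptotically flat black hole

### A. Horizon

At $r_h$ the function $f$ vanishes at least linearly and $P$ is finite. Therefore (10) forces $\xi(r_h)=1$, as otherwise $P$ would diverge. Together with (8), this gives the horizon relations of [1,5] in the form

$$M=r_h^3H(x_h),\qquad\big(x_h+r_h^{-2}\big)H'(x_h)=3H(x_h), \tag{14}$$

where $x_h=\kappa_g/r_h$.

Let $x_*$ be the first zero of $H'$ in $(0,x_g)$, with $x_*=x_g$ if there is none. For $x_h\in(0,x_*)$ we have $r_h^{-2}=\sigma(x_h)$, where $\sigma=3H/H'-x>0$. Since $\sigma'=2-3HH''/H'^2\geq2$,

$$\frac{d\ln M}{dx_h}=\frac{3}{\sigma+x_h}-\frac{3\sigma'}{2\sigma}<0 .$$

Thus $M$ decreases from $\infty$ to some $M_{\min}\geq0$, and $M_{\min}=0$ if $H'(x_*)=0$. The latter happens if $\lambda_n\geq0$ and $\int_0^{x_R}g=\infty$, because then $G_1\to\infty$. In any theory, as $M\to\infty$,

$$r_h/M\to2,\qquad M^2x_h\to\tfrac18,\qquad M^2w(r_h)\to\tfrac38 . \tag{15}$$

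Given (14) with $x_h\in(0,x_*)$, each value of $P_h=P(r_h)$ determines a unique local solution. To see this, set $f=\int_{r_h}^r2\rho x\,d\rho$ and write

$$x=x_h-\int_{r_h}^r\frac{P}{\rho wg}\,d\rho,\qquad P=P_h-\int_{r_h}^r\frac{2}{\rho^2}\,\frac{\big\langle r^2\big(3H-H'P/(wg)\big)\big\rangle_\rho}{\langle2rx\rangle_\rho}\,d\rho ,$$

where $\langle\cdot\rangle_\rho$ is the average over $[r_h,\rho]$. The ratio of averages is just $(r^3H-M)/f$ evaluated at $\rho$.

Both integrands are locally Lipschitz functionals of $(x,P)$ in the supremum norm. The system is therefore a contraction on a small interval, or a small complex disc, around $r_h$, uniformly for bounded $P_h$. Its solution is unique, analytic and continuous in $P_h$. It also solves (8), because (9) gives $\dot{\mathcal E}=-\mathcal E$ and $\mathcal E(r_h)=0$.

### B. Exterior region

Let us show that every black hole satisfies

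$$x>0,\qquad H'>0,\qquad P>0\qquad\text{on }[r_h,\infty). \tag{16}$$

Let $(r_1,\infty)$ be the largest subinterval of the exterior on which $x>0$. There $f$ increases to $1$, so $\psi$, $w$ and $g$ are positive and $P$ has the sign of $\dot x$. Also, $x$ cannot be eventually non-decreasing in $r$, since $f$ is bounded.

If $H'\leq0$ at some point of this interval, (8) gives $P<0$. Then $x$ grows outwards and $H'$ stays non-positive forever, which is impossible. Hence $H'>0$ and $\xi>0$ on the interval.

Suppose now that $P\leq0$ at some point of it. There are two cases.

1. If $\xi\geq1$ there, (10) and (11) show that $\xi$ increases and $P$ decreases from that point outwards. Then $x$ grows forever, which is again impossible.

2. If $\xi<1$ there, both $P$ and $\xi$ decrease inwards down to $r_1$. Since $\xi(r_h)=1$, we must have $r_1>r_h$, $x(r_1)=0$ and $P(r_1)<0$. Further inwards, as long as $P<0$, neither $w$ nor $g$ can vanish. So $x$ is negative and decreasing, and $H$ is convex on $[x,0]$. At a first zero of $P$ with $r>r_h$ we would have $\dot P\geq0$, hence $H>0$ by (10), and $H'<0$ by convexity. But then (8) gives $P<0$. Therefore $P$ stays negative and $x(r_h)<0$, which contradicts $f'(r_h)\geq0$.

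So $P>0$ on $(r_1,\infty)$ and $x$ increases inwards. It follows that $r_1=r_h$ and $x_h>0$, and (14) gives $H'(x_h)>0$. If $P_h$ vanished, we would have $\xi>1$, and hence $P<0$, just outside the horizon. This proves (16). In particular $x_h\in(0,x_*)$, and $w\leq w(r_h)$ in the exterior.

Assume in addition that (C) holds in the exterior. This is the case for non-negative couplings, and also for large $M$ by (13) and (15). Then

$$0<k_h\leq3,\qquad k_h\equiv k(r_h). \tag{17}$$

Indeed, if $k_h>3$ then $\xi<1$ just outside the horizon. While $\xi<1$, (11) shows that $k$ grows outwards, so $r\,d\xi/dr\leq3-k_h<0$. Then $\xi$ would reach zero at a finite radius, contradicting (16).

The bound (17) is the only further information about the exterior that we need.

## IV. Black hole interior

### A. A Lyapunov function

Inside the horizon we write $F=-f$, so that $\dot F=2r^2x$. Consider

$$L=\tfrac12k^2-3k+\Omega(1-\xi)^2 . \tag{18}$$

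From (12) we have $\dot\Omega/\Omega=1-\gamma-\dot F/F$. Combining this with (11),

$$\dot L=\gamma k(3-k)-\Big(\gamma+5+\frac{\dot F}{F}\Big)\Omega(1-\xi)^2 .$$

Equivalently,

$$\dot L+\gamma L=-\tfrac12\gamma k^2-\Big(5+\frac{\dot F}{F}\Big)\Omega(1-\xi)^2 . \tag{19}$$

As $\tau\to0^+$ we have $F\simeq2r_h^2x_h\tau$ and $1-\xi=\mathcal O(\tau)$. Hence the last term in (18) tends to zero, and (17) gives $L(0)=k_h(k_h-6)/2<0$.

Suppose that $P\geq0$, $g>0$, $H'>0$ and (C) hold on an interval $[0,\tau_1]$. Then $\gamma$ is positive and bounded, and $\Omega>0$ and $\dot F/F>0$ for $\tau>0$. The right-hand side of (19) is non-positive, so $L<0$ on the whole closed interval. This implies

$$0<k<6,\qquad\Omega(1-\xi)^2<\tfrac92,\qquad\xi<2\qquad\text{on }[0,\tau_1]. \tag{20}$$

The last bound follows from $\dot\xi<6-3\xi$ and $\xi(0)=1$.

### B. Absence of inner horizons

For the rest of this section let $\lambda_n\geq0$. In the interior, (8) reads

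$$rFP=2M+r^3G_2-r(1+F)H' . \tag{21}$$

We know that $P_h>0$. Suppose that $P$ first vanishes at some $\tau_1>0$. On $[0,\tau_1]$ the function $x$ is increasing, so $F>0$ for $\tau>0$. Equation (21) gives $H'>0$ at $\tau_1$. Since $H'$ decreases with $x$, it is positive on all of $[0,\tau_1]$. Then (20) applies and yields $k(\tau_1)>0$, a contradiction.

Therefore $P>0$ and $x$ strictly increases inwards for as long as the solution exists. Integrating $f'=2rx$,

$$f(r)<-x_h(r_h^2-r^2)\qquad\text{for }r<r_h . \tag{22}$$

The coefficient $fwg$ of the highest derivative in (8) never vanishes in the interior, so the continuation is unique and analytic.

### C. Singularity

We now show that nothing blows up on the way to $r=0$. Using $r^2w=1+F+r^2x$, the interior equations are

$$\frac{dF}{dr}=-2rx,\qquad\frac{dy}{dr}=g\frac{dx}{dr}=-\frac{2M+r^3G_2-r(1+F)H'}{F(1+F+r^2x)} . \tag{23}$$

Since $-H'<G_1\leq2xy$ and $G_2\leq2x^2y$, we obtain $-dy/dr\leq(2M+2rxy)/F$. In other words,

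$$-\frac{d}{dr}\Big(\frac yF\Big)\leq\frac{2M}{F^2}. \tag{24}$$

Fix $r_2<r_h$ in the domain of the solution. For $r\leq r_2$ we have $F\geq F(r_2)>0$, so (24) gives $y\leq CF$ for some constant $C$.

Because $g$ is non-decreasing, $g(x_h)(x-x_h)\leq y$. Hence $x\leq C'(1+F)$, and Grönwall's inequality applied to the first equation in (23) bounds $F$. Thus $F$, $x$ and $y$ are all bounded.

If $\int_0^{x_R}g=\infty$, boundedness of $y$ keeps $x$ in a compact subset of $(0,x_R)$. On that set, with $F\geq F(r_2)$, the system (23) for $(F,x)$ is analytic and non-singular, *including at $r=0$*. The solution therefore extends analytically to $r=0$.

Call $F_0$ and $x_0$ the values there. Then (22) and the monotonicity of $x$ give $F_0>x_hr_h^2=\kappa_gr_h$, and (23) gives

$$\frac{dx}{dr}\Big|_{r=0}=-\frac{2M}{g(x_0)F_0(1+F_0)} .$$

The expansions (4) follow from this and from

$$R_{abcd}R^{abcd}=f''^2+\frac{4f'^2}{r^2}+\frac{4(1-f)^2}{r^4}. \tag{25}$$

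If $\int_0^{x_R}g<\infty$, the same argument applies unless $x\to x_R$. Together with the appendix, this proves Theorem 1.

## V. Couplings of arbitrary sign

For general couplings (C) may fail and $g$ may vanish, so (19) is of use only at low curvature. We will use it between the horizon and $r=M$, and switch to a different Lyapunov function for $r\leq M$.

### A. A second Lyapunov function

For $r\leq M$ define

$$F_s=\frac{2M}{r}-1,\qquad\beta=\frac{2M}{2M-r}\in(1,2],\qquad z(s)=\frac{2r^2s}{F},\qquad p=\int_0^x(s+\psi)g\,ds .$$

Here $F_s$ is the Schwarzschild value of $F$, and $g$ stands for $g(s)$ under the integrals. These quantities obey

$$\dot F_s=\beta F_s,\qquad\dot\beta=-\beta(\beta-1),\qquad\dot p=P+2wy .$$

Equations (21) and (10) can be written as

$$P=\frac{F_s}{F}-1+\int_0^xz\,(s+\psi)g\,ds,\qquad\dot P+\frac{\dot F}{F}=\beta\frac{F_s}{F}+2\int_0^xz\,(x-s)g\,ds . \tag{26}$$

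Now let

$$J=P+\ln\frac F{F_s}-\beta p=\Theta+\int_0^x(z-\beta)(s+\psi)g\,ds,\qquad\Theta=\frac{F_s}{F}-1-\ln\frac{F_s}{F}\geq0 . \tag{27}$$

Observe that $J\geq0$ at $x=0$. Hence $x$ cannot vanish while $J$ is negative.

Differentiating the first expression for $J$ and using (26), the terms $\beta F_s/F$ cancel:

$$\dot J=2\int_0^xz(x-s)g\,ds-\beta\int_0^xz(s+\psi)g\,ds-2\beta wy+\beta(\beta-1)p .$$

Since $wy=p+\int_0^x(x-s)g\,ds$, this is

$$\dot J=2\int_0^x(z-\beta)(x-s)g\,ds-\beta\int_0^x(z+3-\beta)(s+\psi)g\,ds . \tag{28}$$

Let $F>0$ and $0<x\leq x_g$, so that $g(s)>0$ on $(0,x)$. The second term in (28) is then strictly negative.

For the first term we use the argument behind Chebyshev's integral inequality. The function $\varphi(s)=(x-s)/(s+\psi)$ is non-negative and decreasing on $[0,x]$, while $z-\beta$ is increasing. Taking $s_0=\min\{x,\beta F/(2r^2)\}$, we have $(z-\beta)\big(\varphi(s)-\varphi(s_0)\big)\leq0$ on $[0,x]$. Therefore

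$$\int_0^x(z-\beta)(x-s)g\,ds\leq\varphi(s_0)\,(J-\Theta).$$

We conclude that

$$0<x\leq x_g\quad\text{and}\quad J\leq0\qquad\Longrightarrow\qquad\dot J<0 . \tag{29}$$

No monotonicity of $g$ has been used.

### B. Weakly curved region

Next we show that $J<0$ at $r=M$ when $M$ is large. All limits in this subsection refer to $M\to\infty$ in a fixed theory.

By (15) and (16), $P>0$ and $w<w_c$ at the horizon. Follow the solution inwards for as long as these two inequalities and $r>M$ hold. By (13), the bounds (20) apply. Since $H\geq xH'\geq x/2$, they give

$$x\leq2H<\frac4{M^2},\qquad F\leq\frac{4r_h^2}{M^2}=\mathcal O(1),\qquad w=\mathcal O(M^{-2}).$$

Thus $w$ cannot reach $w_c$, and $P$ cannot reach zero because of (20). The solution arrives at $r=M$ with $x$ increasing all the way.

At $r=M$ we have $F_s=1$, $\beta=2$ and $F\geq x_h(r_h^2-M^2)\to3/8$. Moreover $\Omega\geq\text{const}\cdot M^4$, so (20) implies $\xi\to1$ and hence $M^2x\to1$.

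Let $\epsilon=M^{-4-2m}$. Then $P=kMwg/(r^3H')=\mathcal O(\epsilon)$, $p=\mathcal O(\epsilon)$ and $z=\mathcal O(1)$. The first equation in (26) gives $F=1+\mathcal O(\epsilon)$. Consequently $\Theta=\mathcal O(\epsilon^2)$ and $M^2\psi\to2$. Substituting $s=v/M^2$ in (27),

$$J\big|_{r=M}=c\,\epsilon\Big[-2\int_0^1(1-v)(2+v)\,v^m\,dv+o(1)\Big]<0 . \tag{30}$$

By (29), $J$ stays below this negative value, and so $x$ stays positive, for as long as $x\leq x_g$. If $g$ has no positive zero, this already proves that $x>0$ in the whole interior.

### C. Zeros of $g$

It remains to consider solutions that reach a zero $x_g\in I$ of $g$. They might enter the region $x>x_g$, where we have no control, and come back later. The key point is that $P=wg\dot x$ vanishes whenever a $C^2$ solution has $x=x_g$. This fixes the value of $J$ at every such passage.

In this subsection $y$, $G_1$, $G_2$ and $h\equiv H'=1-G_1$ are evaluated at $x_g$, so they are constants of the theory. Let $\mu=M/r^3$. Setting $P=0$ in (21),

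$$hF=F_s+G_1+r^2G_2,\qquad h\psi=2\mu+G_2 .$$

So a passage with $F>0$ requires $0<h<1$. At any such passage $J=j(\tau)$, where

$$j(\tau)=\ln\Big[\frac1h\Big(1+\frac{G_1+r^2G_2}{F_s}\Big)\Big]-\beta\Big(\frac{2y}{h}\mu+b\Big),\qquad b=\frac{yG_2}{h}+\frac{G_1}{2}. \tag{31}$$

At the first passage, at $\tau=\tau_a$, we know that $j(\tau_a)<0$. Using $r^2/F_s\geq1/(2\mu)$ and $\beta\leq2$, this gives

$$\ln\frac{G_2}{2\mu}<\frac{4y}{h}\mu+2b .$$

Hence $\mu\geq\mu_1$ at $\tau_a$, for some $\mu_1>0$ independent of $M$. The same is then true at all later $\tau$.

The logarithm in (31) decreases with $\tau$. For the other term, $\beta-1\leq r/M$ gives

$$\frac{d}{d\tau}\Big[\beta\Big(\frac{2y}{h}\mu+b\Big)\Big]=\beta\Big[(4-\beta)\frac{2y}{h}\mu-(\beta-1)b\Big]\geq\frac{\beta r}{M}\Big[\frac{4y}{h}\,\mu^{4/3}M^{2/3}-b\Big].$$

This is positive for $\tau\geq\tau_a$ once $M$ exceeds a constant of the theory. Therefore $j(\tau)<0$ for all $\tau\geq\tau_a$.

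Suppose finally that $x$ first vanishes at some $\tau_c$. Up to that point $F$ is positive and increasing. Let $\tau_b<\tau_c$ be the last passage through $x_g$. Then $J(\tau_b)=j(\tau_b)<0$, and $0<x<x_g$ on $(\tau_b,\tau_c)$. By (29), $J(\tau_c)<0$. But $J=\Theta\geq0$ at $x=0$, a contradiction.

Hence $x>0$ along any continuation. This gives $f'>0$ and $f<0$, and (25) gives the last inequality in (5). Together with the appendix, this proves Theorem 2.

## VI. Discussion

We have proven that the interior behavior found numerically for ECG in [1] holds for every mass and every positive coupling. It persists for any polynomial theory with non-negative couplings, and for any non-negative tower with $\int_0^{x_R}g=\infty$. No tower of non-negative couplings produces a regular black hole. With a positive leading coupling, no choice of the remaining ones regularizes the large black holes of the Schwarzschild branch.

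### A. On the role of the infinite tower

For finitely many couplings, a regular center is excluded by a local argument: evaluating (8) at such a center gives $M=0$. This argument fails for infinite towers. For instance, if $g\simeq a_1(x_R-x)^{-5/2}$ near $x_R$, the profile $f\simeq1+x_Rr^2-a_2r^4$ balances (8) at leading order with $2M=a_1/\sqrt{2a_2}>0$. The obstruction we have found is global. The solution selected by asymptotic flatness never leaves the trapped region, so it cannot connect to such a core.

The tower does have an effect. Take $\lambda_n=2^{1-n}\ell^{2n-2}$, for which $g=\ell^4/(1-\ell^2x)$. Theorem 1 gives $0<f'/(2r)<\ell^{-2}$ for all $r$ and all masses. More generally, whenever (4) holds, $f''$ and $f'/r$ remain bounded, and so do the tidal forces on radially infalling observers.

The only curvature component that diverges is $\psi$, the sectional curvature tangent to the spheres. In $D\geq5$ the resummed tower is a function of $\psi$ and bounds precisely that component [8]. In (2) it is a function of $x$ instead.

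### B. On the scope of the results

Our theorems concern neutral, asymptotically flat solutions of the form (1), with an infinite tower defined by summing the reduced equation (2). They say nothing about stability, for which see [13,14].

For couplings of mixed sign we have not excluded regular solutions with $M\leq M_0$, nor solutions whose exterior reaches $x_g$. We have not treated a negative leading coupling either. In that case the asymptotic modes oscillate and asymptotic flatness generically fails [5].

It would be interesting to include electric charge. The driving term in (10) then changes sign at small $r$, and the argument of section IV would have to be modified.

## Appendix: Existence of the exterior solution

Let $x_h\in(0,x_*)$, with $r_h$ and $M$ given by (14). Assume either that $\lambda_n\geq0$ or that $w(r_h)\leq w_c$. We use a standard topological shooting argument in the parameter $k_h\in(0,3)$, which is proportional to $P_h$. Let $D=r\,d/dr$.

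Since $D\xi=3-k_h$ at the horizon, the local solution of section III A enters the region

$$\mathcal Q=\{\xi>1,\ k>0\}.$$

While it stays there, $x$ and $P$ decrease outwards, $H>M/r^3$, and $f$ increases. By (8), $\psi>0$, so $f<1$ and $w$ decreases. Hence (C) holds, and the solution cannot become singular at finite $r$ without leaving $\mathcal Q$.

Every exit from $\mathcal Q$ is transversal:

- At $k=0$ with $\xi>1$, (11) gives $Dk<0$.
- An exit at $\xi=1$ requires $D\xi=3-k\leq0$. If $k=3$, then $D^2\xi=-3\gamma<0$, which is incompatible with arriving from $\xi>1$. So $k>3$ and $D\xi<0$.

The values of $k_h$ leading to each type of exit therefore form two disjoint open subsets of $(0,3)$.

Both subsets are non-empty. For $k_h=0$ we have $D\xi>0$ and $k<0$ just outside the horizon, so small positive values of $k_h$ exit through $k=0$. For $k_h=3$ we have $D\xi=0$ and $Dk=3\gamma>0$ at the horizon. Then $\xi<1$ and $k>0$ just outside it, so values close to $3$ exit through $\xi=1$. As $(0,3)$ is connected, there is a $k_h$ whose solution remains in $\mathcal Q$ for all $r>r_h$.

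For this solution $f$ is bounded and $x$ is positive and decreasing. Hence $\int^\infty rx\,dr<\infty$ and $x=o(r^{-2})$. Next,

$$y(r)=\int_r^\infty\frac{P}{\rho w}\,d\rho ,$$

with $P$ positive and decreasing and $w=\mathcal O(\rho^{-2})$. Restricting the integral to $[r,2r]$ gives $P(2r)=\mathcal O(y/r^2)=o(r^{-4})$. Finally, (8) reads

$$r(1-f)H'=2M+r^3G_2+rfP,$$

where $H'\to1$ and the last two terms tend to zero. Thus $f=1-2M/r+o(1/r)$, and the solution is a black hole of mass $M$.

By section III A, this construction covers all $M>M_{\min}$ when $\lambda_n\geq0$, and all sufficiently large $M$ in general.
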